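\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{definition}[theorem]{Definition}

\title{Poisson spacings for generic Hecke perturbations\\ of the modular Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
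Let $\Delta$ be the Laplacian on the cusp forms of the modular surface. Its eigenvalues are conjectured to be spaced like a Poisson process, because $\Delta$ commutes with the Hecke operators $T_p$. We prove a generic form of this conjecture. Let $B=\sum_p b_pT_p$ have independent Gaussian coefficients, arbitrarily small and decaying at any fixed polynomial rate $p^{-A}$, $A\geq2$. For almost every $B$, consecutive gaps in the spectrum of $\Delta+\psi(\Delta)B$, divided by the local mean gap, are asymptotically independent exponential variables. The function $\psi$ may be as small as a power of the logarithm. For $\psi(\lambda)=\lambda^\theta$ with $\theta<1$ close to $1$, the same holds with the constant mean gap given by Weyl's law. We also obtain Poisson spacings for $B$ itself on holomorphic cusp forms of large weight. All results are unconditional. The proof combines the Chen--Stein method, a rank one coupling of the spectrum with its Palm version, and the large sieve on $\GL_4$. The conjecture for $\Delta$ itself remains open.
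\end{abstract}

\tableofcontents

\section{Overview}

The spacing of energy levels is one of the oldest subjects in quantum chaos. Berry and Tabor \cite{BT} predicted that the levels of a generic integrable system behave locally like a Poisson process, while chaotic systems are expected to follow random matrix theory. Arithmetic surfaces are the best known exception. The geodesic flow on $\SL_2(\Z)\backslash\mathbb H$ is chaotic, yet the computations of Bogomolny, Georgeot, Giannoni and Schmit \cite{BGGS} and of Bolte, Steil and Steiner \cite{BSS} show exponentially distributed gaps. The accepted explanation is that the Hecke operators act as conserved quantities. See \cite{Sa95} for the resulting conjecture.

The rigorous results concern scales much longer than the mean gap. Luo and Sarnak \cite{LS} proved a lower bound for the number variance, and Rudnick \cite{Ru} proved a central limit theorem for smooth linear statistics. Bogomolny, Leyvraz and Schmit \cite{BLS} gave a heuristic computation of the pair correlation. Poisson spacings are also expected for the Hecke operators themselves in large families; see \cite{GJS} for the analogous operators on the sphere.

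For integrable systems the prediction is only made for generic members of a family. For flat tori it is known for low order correlations; see \cite{Sa97,EMM} and the recent work \cite{KMW} on pair correlation. Sinai \cite{Si} and Major \cite{Ma} obtained the full Poisson law for lattice point models drawn at random from an infinite dimensional family.

We ask the corresponding question in the arithmetic setting: is the spectrum Poisson for a generic operator in the commuting family formed by the Laplacian and the Hecke operators? We show that it is, and that this is already so very close to $\Delta$. Theorem \ref{thm:local} allows perturbations which move the $j$th eigenvalue by only $(\log j)^{O(1)}$ mean gaps. Theorem \ref{thm:weyl} gives the exponential law in its classical normalisation for larger perturbations, still of lower order than $\Delta$. In both, the perturbation is chosen once, independently of the energy, and the limit holds along the whole spectrum. Theorem \ref{thm:hol} treats Hecke operators in large weight. We do not know of an earlier result on the gap distribution of any of these operators.

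These theorems fall short of the conjecture for $\Delta$ itself. The randomness of the perturbation is essential to the proofs, and no spacing law for the unperturbed spectrum follows.

Several ideas in the proof come from earlier work. That independent displacements drive a point set towards a Poisson process goes back to Dobrushin and Stone \cite{St}, and Poisson limits for weakly correlated Gaussian energies appear in the work of Bovier and Kurkova \cite{BK}. The Palm form of the Chen--Stein method is due to Barbour and Brown \cite{BB} and Chen and Xia \cite{CX}. Beliaev and Hegde \cite{BH} combined it with a finite rank coupling of a Gaussian field and its Palm version in order to count high maxima. We use that technique for Gaussian vectors; see also \cite{HJ}. Our use of the large sieve to separate automorphic forms by their first few eigenvalues follows Linnik's method, as developed by Duke and Kowalski \cite{DK}.

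\section{Main results}

\subsection{Perturbations of logarithmic size}

Let $\phi_1,\phi_2,\ldots$ be an orthonormal basis of Hecke--Maass cusp forms for $\SL_2(\Z)$, including both parities, with
\[
\Delta\phi_j=\lambda_j\phi_j,\qquad \lambda_1\leq\lambda_2\leq\cdots,\qquad T_n\phi_j=a_j(n)\phi_j .
\]
We normalise $T_n$ so that $a_j(p)^2=1+a_j(p^2)$. The letter $p$ always denotes a prime. Weyl's law says that $\lambda_j\sim12j$. Let $\cH$ be the closure, in operator norm on the cuspidal space, of the real span of the $T_n$.

Fix $\varepsilon>0$ and $A\geq2$. Let $(g_p)$ be independent standard Gaussian variables and put
\begin{equation}\label{eq:B}
B=\varepsilon\sum_p g_p\,p^{-A}\,T_p .
\end{equation}
By \eqref{eq:KS} the series converges in norm almost surely. Given a deterministic $B_0\in\cH$, we study
\[
H=\Delta+\psi(\Delta)(B_0+B).
\]

\begin{assumptions}\label{ass}
The function $\psi$ is positive and non-decreasing. For some $\theta<1$ and all large $\lambda$,
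\[
\psi(2\lambda)\leq2\psi(\lambda),\qquad (\log\lambda)^{C_0A}\leq\psi(\lambda)\leq\lambda^\theta ,
\]
where $C_0$ is the absolute constant fixed in \eqref{eq:constants}.
\end{assumptions}

Distinct forms differ in some $a_j(p)$ by multiplicity one, so $H$ has simple spectrum almost surely. Write it as $E_1<E_2<\cdots$.

\begin{definition}
The sequence $(E_i)$ has \emph{Poisson gaps at the scale} $(d_i)$ if, for every $m\geq1$, the empirical distribution of the vectors
\begin{equation}\label{eq:gaps}
\frac1{d_i}\bigl(E_{i+1}-E_i,\ E_{i+2}-E_{i+1},\ \ldots,\ E_{i+m}-E_{i+m-1}\bigr),\qquad 2\leq i\leq N,
\end{equation}
converges weakly, as $N\to\infty$, to the law of $m$ independent exponential variables of mean one.
\end{definition}

\begin{theorem}\label{thm:local}
Let $\psi$ satisfy Assumptions \ref{ass} and let $B_0\in\cH$. Almost surely, the spectrum of $H$ has Poisson gaps at the scale of the local mean gap
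\[
d_i=\frac{E_{i+M_i}-E_i}{M_i},\qquad M_i=\lfloor\log_2 i\rfloor^2 .
\]
\end{theorem}

One consequence needs no normalisation at all: the ratios $(E_{i+2}-E_{i+1})/(E_{i+1}-E_i)$ have limiting density $(1+r)^{-2}$ on $(0,\infty)$. In particular there is no level repulsion.

Since $B_0$ is arbitrary, every translate of the exceptional set in $\cH$ is null for the law of $B$. The conclusion therefore holds for a prevalent element of the Hecke algebra in the sense of \cite{HSY}.

Here is the idea of the proof. The primes of size $(\log N)^{O(1)}$ displace the first $N$ levels by a Gaussian vector. After a few forms are discarded, every two coordinates of this vector are almost uncorrelated. The vector has only polylogarithmic rank, so its coordinates are far from jointly independent. However, conditioning one level to sit at a given place hardly moves the others, and this is all that the Chen--Stein method requires.

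\subsection{The exponential law with the Weyl normalisation}

The remainder in Weyl's law is not known to be small enough to identify $d_i$ in Theorem \ref{thm:local}. For larger $\psi$ we can identify it. Let $\kappa>0$ be the absolute constant in Theorem \ref{thm:twisted}.

\begin{theorem}\label{thm:weyl}
Let $1-\kappa<\theta<1$. Almost surely, the spectrum of $\Delta+\Delta^\theta B$ has Poisson gaps at the scale $d_i=12$. In particular, for every $s\geq0$,
\[
\lim_{N\to\infty}\frac1N\,\#\{i\leq N:\ E_{i+1}-E_i>12s\}=e^{-s}.
\]
\end{theorem}

This is the law conjectured for $\Delta$, which corresponds to $\varepsilon=0$.

\subsection{Hecke operators in large weight}

The series \eqref{eq:B} also acts on the space $S_k$ of holomorphic cusp forms of even weight $k$ for $\SL_2(\Z)$. Put $N=\dim S_k$ and $M=\lfloor\log_2N\rfloor^2$. Let $E_1<\cdots<E_N$ be the eigenvalues of $B$ on $S_k$, and let $d_i=(E_{i+M}-E_i)/M$.

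\begin{theorem}\label{thm:hol}
Almost surely there is a set of even weights of relative density one along which, for every $m$, the empirical distribution of the vectors in \eqref{eq:gaps}, taken over $1\leq i\leq N-M$, converges to the law of $m$ independent exponential variables of mean one.
\end{theorem}

\section{Proofs}

Throughout, $N$ is large and
\[
L=\log N,\qquad K=L^{11}.
\]
The arithmetic results that we quote are stated in Appendix \ref{app:arith}. With $c_0\geq1$ the constant of Theorem \ref{thm:sieve}, we set
\begin{equation}\label{eq:constants}
\alpha=\frac1{100c_0},\qquad \beta=\frac{23}{\alpha},\qquad C_0=\beta+7,\qquad P=L^\beta .
\end{equation}
Implied constants may depend on $\varepsilon,A,\psi,B_0$ and on the test function. In almost sure estimates they may also depend on the realisation of $(g_p)$.

\subsection{Proof of Theorem \ref{thm:local}}

There are three steps. We first prove a Poisson approximation, in one or two short windows, for a Gaussian vector with small correlations. We then deduce a second moment bound for its gap statistics, uniformly in the means. Finally we show that the Hecke eigenvalues supply such a vector.

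\subsubsection{Coupling the levels and their Palm version}

Call a Gaussian vector $(Y_k)$ with at most $N$ coordinates \emph{admissible} if its standard deviations $\sigma_k$ lie in $[K/2,5K]$ and its correlations satisfy $|\rho_{kl}|\leq2L^{-22}$ for $k\neq l$. The means are arbitrary.

Let $\varrho$ be the sum of the densities of the $Y_k$. The logarithmic derivative of the $k$th density at $z$ is $-g/\sigma_k$, where $g=(z-\E Y_k)/\sigma_k$. The terms with $|g|>L$ contribute at most $Ne^{-L^2/4}$ to $|\varrho'(z)|$. Hence
\[
|\varrho'|\leq2L^{-10}\varrho+N^{-2}.
\]
Let $I$ be an interval of length between $1/4$ and $1$, and put $\mu_I=\int_I\varrho$. Gr\"onwall's inequality gives
\begin{equation}\label{eq:flat}
\varrho(z)=\frac{\mu_I}{|I|}+O\bigl((1+\mu_I)L^{-10}\bigr)\qquad\text{whenever }\operatorname{dist}(z,I)\leq1 .
\end{equation}

\begin{lemma}\label{lem:window}
Let $(Y_k)$ be admissible, and let $S$ be a union of one or two disjoint intervals with lengths in $[1/4,1]$. Let $\xi$ be the restriction of $\sum_k\delta_{Y_k}$ to $S$, and let $\mu=\E\xi(S)$. Let $\Pi$ be the Poisson process on $S$ with constant intensity $\mu_I/|I|$ on each of the intervals $I$.

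Let $\Phi$ be a function of finite configurations in $S$ with $|\Phi|\leq1$. Suppose that, for every $\delta>0$, $\Phi$ changes by at most $h\delta$ when each point is moved by at most $\delta$ inside its own interval. Then
\[
|\E\Phi(\xi)-\E\Phi(\Pi)|\ll(1+\mu)^2(1+h)L^{-10}.
\]
\end{lemma}

\begin{proof}
Let $\nu_k$ be the law of $Y_k$ restricted to $S$, and let $\nu=\sum_k\nu_k$. By \eqref{eq:flat}, the total variation distance between $\Pi$ and the Poisson process of intensity $\nu$ is $O((1+\mu)L^{-10})$. So it suffices to bound the right side of \eqref{eq:stein} in Appendix \ref{app:stein}.

Fix $k$ and $z\in S$. By Gaussian regression, the vector
\begin{equation}\label{eq:palm}
Y_l^{k,z}=Y_l+\rho_{kl}\,\frac{\sigma_l}{\sigma_k}\,(z-Y_k),\qquad l\neq k,
\end{equation}
has the law of $(Y_l)_{l\neq k}$ given $Y_k=z$. We use it to define the Palm process $\xi^{k,z}$.

The pairs $(k,z)$ with $|z-\E Y_k|>L\sigma_k$ have total mass at most $N^{-1}$ under the measures $\nu_k$, and we discard them. Put $\delta=20L^{-10}$, and call the outcome bad if one of the following occurs:
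\begin{enumerate}
\item $|Y_k-\E Y_k|>L\sigma_k$;
\item $Y_k\in S$;
\item some $Y_l$ lies within $\delta$ of an endpoint of one of the intervals.
\end{enumerate}
These events have probabilities $O(N^{-1})$, $O(1/K)$ and, by \eqref{eq:flat}, $O((1+\mu)\delta)$.

If the outcome is not bad, then $|Y_l^{k,z}-Y_l|\leq2L^{-22}\cdot5K\cdot2L=\delta$ for every $l\neq k$. Thus $\xi$ and $\xi^{k,z}$ have the same labels in the same intervals, and corresponding points are within $\delta$ of each other. Use the same thinning and the same added Poisson points for both processes in \eqref{eq:stein}. The difference inside the expectation is then at most $2h\delta$. On a bad outcome it is at most $4$. Integrating, the right side of \eqref{eq:stein} is $O(\mu(1+\mu+h)\delta+N^{-1})$.
\end{proof}

\subsubsection{Gap statistics of a weakly correlated Gaussian vector}

Fix $m$ and a Lipschitz function $f:\R^m\to[-1,1]$. Let $m<M\leq3L^2$. For $0<t_1\leq\cdots\leq t_M$ put
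\[
F(t)=f\Bigl(\frac M{t_M}\bigl(t_1,\ t_2-t_1,\ \ldots,\ t_m-t_{m-1}\bigr)\Bigr).
\]
Let $f_M$ be the mean of $F$ when $t_1,\ldots,t_M$ are the first $M$ points of a homogeneous Poisson process on $(0,\infty)$. It does not depend on the intensity. By the law of large numbers, as $M\to\infty$ it tends to the mean of $f$ at $m$ independent exponential variables of mean one.

Given finitely many distinct points $Y_j$, let $t_1(j)<\cdots<t_M(j)$ be the distances from $Y_j$ to the next $M$ points on its right, and put
\[
W_j=F(t(j))-f_M .
\]
If there are fewer than $M$ such points, put $W_j=0$ and $t_M(j)=\infty$. Let $\omega$ be the continuous function which is $1$ on $[0,1/2]$, is $0$ on $[1,\infty]$, and is linear in between.

\begin{proposition}\label{prop:gaps}
Let $\sigma>0$. Let $(Y_j)$ be a Gaussian vector with at most $N$ coordinates, with standard deviations in $[\sigma,5\sigma]$, and with correlations between distinct coordinates at most $L^{-22}$ in absolute value. Put
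\[
Z=\frac1N\sum_jW_j\,\omega\bigl(Kt_M(j)/\sigma\bigr).
\]
Then $\E Z^2\ll L^{-2}$, uniformly in $\sigma$ and in the means. Moreover,
\begin{equation}\label{eq:cutoff}
\Bigl|\frac1N\sum_jW_j-Z\Bigr|\leq\frac{4KM\diam\{Y_j\}}{\sigma N}.
\end{equation}
\end{proposition}

\begin{proof}
The finite values of $t_M(j)$ sum to at most $M\diam\{Y_j\}$. Only those exceeding $\sigma/(2K)$ are affected by the cutoff, and $|W_j|\leq2$. This proves \eqref{eq:cutoff}.

\emph{Reduction to one scale.} The means may cluster in any way, so we separate the possible sizes of the local gap. The function $\chi(t)=\omega(t)-\omega(2t)$ is Lipschitz, takes values in $[0,1]$ and vanishes outside $(1/4,1)$. With $i_*=\lceil4\log_2N\rceil$,
\[
\omega(t)=\sum_{0\leq i<i_*}\chi(2^it)+\omega(2^{i_*}t).
\]
The last term contributes to $Z$ only if two points are within $\sigma N^{-4}$ of each other, which has probability $O(N^{-2})$. Let $Z_i$ be the contribution of the $i$th term. Since $i_*\ll L$, it is enough to prove that $\E Z_i^2\ll L^{-4}$.

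In law, $Y-\E Y=\sqrt{1-4^{-i}}\,G'+2^{-i}G''$, where $G'$ and $G''$ are independent copies of $Y-\E Y$. Condition on $G'$ and divide all coordinates by $2^{-i}\sigma/K$. This does not change the $W_j$. We may therefore assume that the standard deviations lie in $[K,5K]$, that the correlations are as before, and that
\[
Z_i=\frac1N\sum_jV_j,\qquad V_j=W_j\,\chi(t_M(j)).
\]
As $|V_j|\leq2$, it remains to show that
\begin{equation}\label{eq:cov}
|\E V_jV_{j'}|\ll L^{-4}\qquad(j\neq j').
\end{equation}

\emph{Two windows.} The event $|Y_j-Y_{j'}|\leq1$ has probability $O(1/K)$. Condition on values of $Y_j$ and $Y_{j'}$ outside this event. The conditioning changes each normalised covariance of the remaining coordinates by at most $3L^{-44}$, so they form an admissible vector. The intervals
\[
I=(Y_j,Y_j+1],\qquad I'=(Y_{j'},Y_{j'}+1]
\]
are disjoint and contain neither $Y_j$ nor $Y_{j'}$.

The variable $V_j$ depends only on the points in $I$, and it vanishes if there are fewer than $M$ of them. The function $(F(t)-f_M)\chi(t_M)$ is $O(M)$-Lipschitz in the maximum norm on $\{0\leq t_1\leq\cdots\leq t_M\leq1\}$, because it vanishes for $t_M\leq1/4$. The same statements hold for $V_{j'}$ and $I'$. Hence Lemma \ref{lem:window} applies to $\Phi=V_jV_{j'}/4$ with $h\ll L^2$.

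For a homogeneous Poisson process, the ratios $t_l/t_M$ are independent of $t_M$. Under $\Pi$ the two factors of $\Phi$ are therefore independent and centred, so $\E\Phi(\Pi)=0$. If $\mu_I$ and $\mu_{I'}$ are at most $50L^2$, Lemma \ref{lem:window} bounds the conditional mean of $V_jV_{j'}$ by $O(L^4\cdot L^2\cdot L^{-10})=O(L^{-4})$.

Suppose instead that $\mu_I>50L^2$; the case of $I'$ is the same. By \eqref{eq:flat}, the first quarter $I_0$ of $I$ has $\mu_{I_0}\geq10L^2$. Each coordinate contributes at most $1$ to $\mu_{I_0}$, so some subfamily of coordinates has an expected number of points in $I_0$ between $9L^2$ and $10L^2$. If $V_j\neq0$, this subfamily has fewer than $M\leq3L^2$ points in $I_0$. Apply Lemma \ref{lem:window} to the subfamily, with $S=I_0$, $h=0$ and $\Phi$ the indicator of that event. The Poisson probability is at most $e^{-cL^2}$, so the conditional probability that $V_j\neq0$ is $O(L^{-6})$. This proves \eqref{eq:cov}.
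\end{proof}

\subsubsection{Decorrelation of Hecke eigenvalues}

Let $\cF_N$ be either the set of Maass forms $\phi_j$ with $j<2N$, or the Hecke eigenbasis of $S_k$ with $N=\dim S_k$. In both cases $a_j(n)$ denotes the normalised Hecke eigenvalues. For $P<p\leq2P$ put $w_p=(P/p)^{2A}\in[4^{-A},1]$.

\begin{lemma}\label{lem:decor}
There is a set $\cE_N\subset\cF_N$ of $O(N^{1/2})$ forms such that, for all distinct $j,j'\in\cF_N\setminus\cE_N$,
\[
\Bigl|\sum_{P<p\leq2P}w_p\,a_j(p^2)\Bigr|\leq P^{1-\alpha},\qquad
\Bigl|\sum_{P<p\leq2P}w_p\,a_j(p)a_{j'}(p)\Bigr|\leq P^{1-\alpha}.
\]
\end{lemma}

It matters that the second bound holds for every remaining pair. A bound for most pairs would say nothing about neighbours in the spectrum.

\begin{proof}
Let $\pi_j$ be the automorphic representation of the $j$th form. By Theorem \ref{thm:lifts}, the representations $\Ad\pi_j$ and $\pi_j\boxtimes\pi_{j'}$ are cuspidal, and they determine $j$ and $\{j,j'\}$ respectively. They are unramified at every prime, and their archimedean parameters are $O(N)$. So their analytic conductors are at most $Q=N^5$.

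For such a representation $\pi$, put $x_p=w_p\,a_\pi(p)$ and $x=\sum_px_p$. Call $\pi$ bad if $|x|>P^{1-\alpha}$. It suffices to show that there are $O(N^{1/2})$ bad $\pi$, since each accounts for at most two forms.

Let $r$ be the least integer with $P^r\geq Q^{c_0}$. Then $r\leq L$ for large $N$. Let $e_r$ be the $r$th elementary symmetric function of the $x_p$, and let $q=(\sum_px_p^2)^{1/2}$. We have
\[
r!\,e_r=\sum_{\tau\in\mathfrak S_r}\operatorname{sgn}(\tau)\prod_{\text{cycles }c\text{ of }\tau}\ \sum_px_p^{|c|}.
\]
At most $r^l$ permutations move exactly $l$ points, and $|\sum_px_p^l|\leq q^l$ for $l\geq2$. Hence
\[
\Bigl|\frac{r!\,e_r}{x^r}-1\Bigr|\leq\sum_{l\geq2}\Bigl(\frac{rq}{|x|}\Bigr)^l .
\]
By \eqref{eq:KS}, $|x_p|\leq4p^{7/32}$, so $q\ll P^{23/32}$. For bad $\pi$ this gives $rq/|x|\leq1/2$, and therefore
\[
|e_r|\geq\frac{P^{(1-\alpha)r}}{2\,r!}.
\]

By multiplicativity, $e_r=\sum_nc_na_\pi(n)$. Here $n$ runs over products of $r$ distinct primes in $(P,2P]$, and $c_n=\prod_{p\mid n}w_p$. Thus $n\leq D:=(2P)^r$ and $\sum c_n^2\leq P^r$. Since $D\geq Q^{c_0}$, Theorem \ref{thm:sieve} shows that the number of bad $\pi$ is
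\[
\ll_\eta(DQ)^\eta\,\frac{(2P)^rP^r\,(r!)^2}{P^{2(1-\alpha)r}}\leq(DQ)^\eta P^{5\alpha r}.
\]
In the last step we used $2\leq P^\alpha$ and $r\leq L\leq P^\alpha$. Now $P^r\leq PN^{5c_0}$, so $P^{5\alpha r}\leq N^{1/4+o(1)}$ and $DQ\leq N^{O(1)}$. Taking $\eta$ small proves the lemma.
\end{proof}

Define
\begin{equation}\label{eq:G}
G_j=\varepsilon\sum_{P<p\leq2P}g_p\,p^{-A}a_j(p),\qquad w=\sum_{P<p\leq2P}w_p\asymp\frac P{\log P}.
\end{equation}
Recall that $a_j(p)^2=1+a_j(p^2)$ and $P^{-\alpha}=L^{-23}$. For large $N$ and distinct $j,j'\in\cF_N\setminus\cE_N$, Lemma \ref{lem:decor} gives
\begin{equation}\label{eq:Gcov}
\operatorname{Var}G_j=(1+o(1))\,\varepsilon^2P^{-2A}w,\qquad|\operatorname{Corr}(G_j,G_{j'})|\leq L^{-22}.
\end{equation}

\subsubsection{Conclusion of the proof}

Fix $m$, a Lipschitz function $f:\R^m\to[-1,1]$ and a rational $u\in(1,2]$. Let $N=2^n$ and $M=n^2\leq3L^2$, so that $M_i=M$ for $N\leq i<uN$. Let $Y_j$ be the eigenvalue of $H$ on $\phi_j$, and consider the finite configuration
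\[
\mathcal Y=\{Y_j:\ N\leq j<uN,\ j\notin\cE_N\}.
\]

Condition on the $g_p$ with $p\notin(P,2P]$. Then $Y_j$ is a constant plus $\psi(\lambda_j)G_j$. Let $\sigma$ be the least of the standard deviations of these variables; it is deterministic. By Assumptions \ref{ass}, the values $\psi(\lambda_j)$ for $N\leq j<2N$ differ by a factor of at most $4$. So \eqref{eq:Gcov} shows that Proposition \ref{prop:gaps} applies, and that
\[
\sigma\gg L^{C_0A}P^{-A}=L^{7A}\geq L^{14}.
\]
Thus $\E Z^2\ll n^{-2}$. This is summable, so $Z\to0$ almost surely as $n\to\infty$.

By Theorem \ref{thm:twisted} and the boundedness of $B_0+B$, we have $Y_j=12j+O(j^{1-c})$ for some $c\in(0,1/2)$. In particular $\diam\mathcal Y\ll N$, so the right side of \eqref{eq:cutoff} is $O(1/L)$. Hence $N^{-1}\sum_jW_j\to0$ almost surely, where the $W_j$ are computed in $\mathcal Y$.

The same estimate for $Y_j$ shows that the rank of $Y_j$ in the spectrum of $H$ is $j+O(j^{1-c})$. So $\mathcal Y$ and $\{E_i:N\leq i<uN\}$ differ in $O(N^{1-c})$ points. Inserting or deleting a point affects at most $M+1$ of the $W_j$. Writing $\mathbf v_i$ for the vector \eqref{eq:gaps}, we obtain
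\[
\frac1N\sum_{N\leq i<uN}\bigl(f(\mathbf v_i)-f_M\bigr)\longrightarrow0\qquad\text{almost surely.}
\]
This holds simultaneously for all rational $u$, all $m$, and all $f$ in a countable convergence determining family. The summands are bounded, so the convergence is uniform in $u\in(1,2]$. Summing over dyadic blocks and using the limit of $f_M$ proves Theorem \ref{thm:local}. \qed

\subsection{Proof of Theorem \ref{thm:weyl}}

Now $Y_j=\lambda_j+\lambda_j^\theta b_j$, where $b_j=\varepsilon\sum_pg_pp^{-A}a_j(p)$. By Theorem \ref{thm:local}, it suffices to show that almost surely the local mean gap $d_i$ tends to $12$ along a set of indices of density one.

Let $X=2^n$ and put
\[
\Psi=X^\theta,\qquad\tau=(\log X)^{1/3},\qquad s_0=\Psi/\tau,\qquad s=(\log X)^{3/2}.
\]
Let $\gamma_v$ be the centred Gaussian density of variance $v$, and let $\Xi=\sum_j\delta_{Y_j}$. We shall prove that, almost surely,
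\begin{equation}\label{eq:L1}
\int_X^{2X}\Bigl|\Xi*\gamma_{s^2}(y)-\frac1{12}\Bigr|\,dy=o(X).
\end{equation}
The twisted Weyl law gives this at the long scale $s_0$. A variance estimate then carries it down to the scale $s$.

We use Theorem \ref{thm:twisted} in the following form. By the Hecke relations, a monomial $\mathfrak m$ of degree at most $D$ in the $a_j(p)$, $p\leq R$, is a sum of at most $2^D$ terms $a_j(l)$ with $l\leq R^D$. Suppose that $D\log R=o(\log X)$. Then, for every interval $I\subset[0,8X]$,
\begin{equation}\label{eq:monomial}
\sum_{\lambda_j\in I}\mathfrak m(a_j)=\frac{|I|}{12}\,\E\,\mathfrak m(a)+O(X^{1-\kappa+o(1)}).
\end{equation}
Here $a=(a(p))$ is the independent model described in Appendix \ref{app:arith}. Since $\theta>1-\kappa$, the error is $O(\Psi X^{-c})$ for some $c>0$.

\subsubsection{The density at the long scale}

\begin{lemma}\label{lem:long}
Almost surely, $\Xi*\gamma_{s_0^2}(y)\to1/12$ uniformly in $y\in[X,2X]$.
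\end{lemma}

\begin{proof}
Fix a realisation with $|g_p|\ll\sqrt{\log p}$. Put $\Lambda=1+2\varepsilon\sum_p|g_p|p^{7/64-A}$, so that $|b_j|\leq\Lambda-1$. Let $u_j=(\lambda_j-y)/y^\theta$.

If $|u_j|>2\Lambda$, then $|Y_j-y|\geq|\lambda_j-y|/3$ for large $X$. Every interval of length $\Psi$ in $[0,8X]$ contains $O(\Psi)$ of the $\lambda_j$. Together with Weyl's law, this shows that these terms contribute $O(\tau e^{-c\tau^2})=o(1)$.

There are $O(\Psi)$ remaining terms. Let $b_j'$ be the part of $b_j$ coming from $p\leq(\log X)^2$. For these terms,
\[
\frac{Y_j-y}{y^\theta}=u_j+b_j'+O\Bigl(\frac1{\log X}\Bigr).
\]
The probability density $\Gamma(z)=y^\theta\gamma_{s_0^2}(y^\theta z)$ is Gaussian with standard deviation comparable to $1/\tau$, so $|\Gamma'|\ll\tau^2=o(\log X)$. Therefore
\[
\Xi*\gamma_{s_0^2}(y)=y^{-\theta}\sum_{|u_j|\leq2\Lambda}\Gamma(u_j+b_j')+o(1).
\]

On $[-3\Lambda,3\Lambda]$, the function $\Gamma$ is within $o(1)$ of its Taylor polynomial of a suitable degree $D=O(\tau^2)$. Expand this polynomial, evaluated at $u_j+b_j'$, in powers of $u_j$ and monomials in the $a_j(p)$. The absolute values of the coefficients sum to $X^{o(1)}$, and $D\log\log X=o(\log X)$. By \eqref{eq:monomial} and partial summation,
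\[
\Xi*\gamma_{s_0^2}(y)=\frac1{12}\,\E_a\int_{-2\Lambda}^{2\Lambda}\Gamma(u+b')\,du+o(1).
\]
Here $b'$ is $b'_j$ with $a_j(p)$ replaced by $a(p)$, and the expectation is over $a$ only. Since $|b'|\leq\Lambda-1$, the integral is $1+o(1)$.
\end{proof}

\subsubsection{Passing to the short scale}

Apply Lemma \ref{lem:decor} with $N=X$, and let
\[
\mathcal J=\{j:\ X/2<\lambda_j\leq4X\}\setminus\cE_X,\qquad v_{jk}=\operatorname{Var}(Y_j-Y_k).
\]
By \eqref{eq:KS}, $v_{jk}\ll\Psi^2$ for $j,k\in\mathcal J$. Divide $(X/2,4X]$ into intervals with lengths between $\Psi$ and $2\Psi$.

\begin{lemma}\label{lem:negative}
For any two of these intervals $I,I'$, possibly equal,
\[
\sum_{\substack{j\neq k\in\mathcal J\\ \lambda_j\in I,\ \lambda_k\in I'}}v_{jk}^{-5/2}\ll\Psi^{-3}.
\]
\end{lemma}

\begin{proof}
For $R=1,2,4,\ldots$, let $n_R\geq1$ be the number of primes in $(R,2R]$. Call $(j,k)$ $R$-bad if one of the sums
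\[
\sum_{R<p\leq2R}a_j(p^2),\qquad\sum_{R<p\leq2R}a_k(p^2),\qquad\sum_{R<p\leq2R}a_j(p)a_k(p)
\]
exceeds $n_R/4$ in absolute value. If the pair is not $R$-bad, then
\[
v_{jk}\geq\varepsilon^2(2R)^{-2A}\sum_{R<p\leq2R}\bigl(\lambda_j^\theta a_j(p)-\lambda_k^\theta a_k(p)\bigr)^2
\geq\varepsilon^2(2R)^{-2A}\lambda_j^\theta\lambda_k^\theta\,n_R\gg\Psi^2R^{-2A}.
\]
By \eqref{eq:Gcov}, we also have $v_{jk}\gg\Psi^2P^{-2A}$ for all $j\neq k$ in $\mathcal J$.

Let $R\leq P$ and fix an even integer $l$. Average the $l$th power of any of the three sums over all pairs with $\lambda_j\in I$ and $\lambda_k\in I'$. By \eqref{eq:monomial}, the result differs by $O(1)$ from the same moment for two independent copies of the model $a$. In the model the summands are independent and bounded, with means $1/p$ or $0$. The moment is therefore $O_l(n_R^{l/2})$. Taking $l$ large, Markov's inequality shows that $O(\Psi^2R^{-5A-1})$ pairs are $R$-bad.

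The pairs which are not $1$-bad contribute $O(\Psi^{-3})$. For any other pair, let $R\leq P$ be the largest power of two for which it is $R$-bad. Then either the pair is not $2R$-bad, or $2R>P$. In both cases $v_{jk}\gg\Psi^2R^{-2A}$. So these pairs contribute
\[
\ll\sum_R\Psi^2R^{-5A-1}\cdot\Psi^{-5}R^{5A}\ll\Psi^{-3}.\qedhere
\]
\end{proof}

Let $\Xi_X=\sum_{j\in\mathcal J}\delta_{Y_j}$. The difference $Y_j-Y_k$ is Gaussian with mean $\lambda_j-\lambda_k$, so
\[
\E\bigl\|\Xi_X*(\gamma_{s^2}-\gamma_{s_0^2})\bigr\|_2^2
=\sum_{j,k\in\mathcal J}\bigl(\gamma_{v_{jk}+2s^2}-2\gamma_{v_{jk}+s^2+s_0^2}+\gamma_{v_{jk}+2s_0^2}\bigr)(\lambda_j-\lambda_k).
\]
The diagonal contributes $O(X/s)$. Each other term is a second difference in the variance, with step at most $s_0^2$. Since $|\partial_v^2\gamma_v(x)|\ll v^{-5/2}e^{-x^2/(4v)}$, such a term is
\[
\ll s_0^4\,v_{jk}^{-5/2}\exp\bigl(-c(\lambda_j-\lambda_k)^2/\Psi^2\bigr).
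\]
By Lemma \ref{lem:negative}, these terms sum to $O((X/\Psi)\,s_0^4\,\Psi^{-3})=O(X\tau^{-4})$. Hence
\[
X^{-1}\,\E\bigl\|\Xi_X*(\gamma_{s^2}-\gamma_{s_0^2})\bigr\|_2^2\ll n^{-3/2}+n^{-4/3}.
\]
This is summable in $n$, so the squared norm is $o(X)$ almost surely. By Cauchy--Schwarz, the $L^1$ norm on $[X,2X]$ is $o(X)$ too.

For either kernel, replacing $\Xi_X$ by $\Xi$ changes the convolution by $O(X^{1/2})$ in $L^1([X,2X])$. Indeed, $\cE_X$ has $O(X^{1/2})$ elements, and a form with $\lambda_j\notin(X/2,4X]$ has $Y_j$ at distance $\gg\max(X,\lambda_j)$ from $[X,2X]$. Together with Lemma \ref{lem:long}, this proves \eqref{eq:L1}.

\subsubsection{The local mean gap}

Fix a small $\delta>0$ and put $h=\delta n^2$, so that $s=o(h)$. For $J=(y,y+h]$, the Gaussian tail bound gives
\[
\Bigl|\Xi(J)-\int_J\Xi*\gamma_{s^2}\Bigr|\ll s\bigl(\Xi*\gamma_{s^2}(y)+\Xi*\gamma_{s^2}(y+h)\bigr).
\]
Applying \eqref{eq:L1} to $X$ and $2X$, we get
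\[
\int_X^{2X}\Bigl|\Xi\bigl((y,y+h]\bigr)-\frac h{12}\Bigr|\,dy=o(Xh).
\]
By averaging over translates, there is a grid of mesh $h$ whose cells $J\subset[X,2X]$ satisfy
\[
\sum_J|\Xi(J)-h/12|=o(X).
\]

Call a cell bad if $|\Xi(J)-h/12|>\delta h$. There are $o(X/h)$ bad cells, and they contain $o(X)$ eigenvalues. The cells lying within $20/\delta$ cells of a bad one therefore also contain $o(X)$ eigenvalues. Only $o(X)$ eigenvalues lie within $O(n^2)$ of $X$ or $2X$, because $Y_j=12j+O(j^{1-c})$.

For every other $E_i\in[X,2X]$, its own cell and the next $\lfloor20/\delta\rfloor$ cells each contain $(1+O(\delta))h/12$ eigenvalues. Since $M_i\sim n^2$, it follows that
\[
E_{i+M_i}-E_i=12M_i\,(1+O(\delta)).
\]
As $\delta$ is arbitrary, $d_i\to12$ along a set of density one. This proves Theorem \ref{thm:weyl}. \qed

\subsection{Proof of Theorem \ref{thm:hol}}

Let $Y_j$ be the eigenvalues of $B$ on the Hecke eigenforms in $S_k$ which are not in $\cE_N$. Conditionally on the $g_p$ with $p\notin(P,2P]$, each $Y_j$ is a constant plus the variable $G_j$ of \eqref{eq:G}. By \eqref{eq:Gcov}, Proposition \ref{prop:gaps} applies with $\sigma\gg P^{-A}$. Write $Z_k$ for the resulting variable $Z$. Since $N\sim k/12$, we have $\E Z_k^2\ll(\log k)^{-2}$.

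Almost surely the $Y_j$ are bounded uniformly in $k$, so the right side of \eqref{eq:cutoff} tends to zero. Restoring the forms in $\cE_N$ changes $N^{-1}\sum_jW_j$ by $O(MN^{-1/2})$. Finally, summing over large $n$ and even $k$,
\[
\sum_n2^{-n}\sum_{2^n\leq k<2^{n+1}}\E Z_k^2<\infty .
\]
So almost surely the Ces\`aro means of $Z_k^2$ tend to zero, and hence $Z_k\to0$ along a set of weights of density one. A diagonal argument gives a single set of density one for all $m$ and all $f$ in a countable convergence determining family. \qed

\appendix

\section{Arithmetic inputs}\label{app:arith}

Every Hecke--Maass cusp form for $\SL_2(\Z)$ satisfies the bound of Kim and Sarnak \cite[Appendix 2]{Kim},
\begin{equation}\label{eq:KS}
|a_j(p)|\leq2p^{7/64}.
\end{equation}
For holomorphic eigenforms this follows from Deligne's bound $|a_j(p)|\leq2$.

\begin{theorem}[Twisted Weyl law, {\cite[Lemma 3.3]{LW}}]\label{thm:twisted}
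There are absolute constants $\kappa\in(0,1/2)$ and $C$ such that, for all $X,n\geq1$,
\[
\sum_{\lambda_j\leq X}a_j(n)=\frac{\mathbf 1\{n\text{ is a square}\}}{\sqrt n}\cdot\frac X{12}+O(n^CX^{1-\kappa}).
\]
\end{theorem}

The main term has a standard probabilistic description \cite{Sa87}. Let $a(p)\in[-2,2]$ be independent variables with the $p$-adic Plancherel laws, and define $a(n)$ by the Hecke relations. Then $\E a(n)=n^{-1/2}$ if $n$ is a square, and $\E a(n)=0$ otherwise.

For a cuspidal representation $\pi$ of $\GL_d$ over $\mathbb Q$, we write $L(s,\pi)=\sum_na_\pi(n)n^{-s}$.

\begin{theorem}[\cite{GJ,Ra,JS}]\label{thm:lifts}
Let $\pi\neq\pi'$ be the representations of two cuspidal Hecke eigenforms for $\SL_2(\Z)$. There are cuspidal representations $\Ad\pi$ of $\GL_3$ and $\pi\boxtimes\pi'$ of $\GL_4$, with trivial central characters, whose local parameters are the adjoints and the tensor products of those of $\pi$ and $\pi'$. In particular,
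\[
a_{\Ad\pi}(p)=a_\pi(p^2),\qquad a_{\pi\boxtimes\pi'}(p)=a_\pi(p)a_{\pi'}(p).
\]
Among forms of level one, $\Ad\pi$ determines $\pi$, and $\pi\boxtimes\pi'$ determines $\{\pi,\pi'\}$.
\end{theorem}

We explain how this follows from the cited results. A quadratic Dirichlet character which is unramified at every prime is trivial. So a form of level one is not dihedral, and two distinct forms of level one are not twists of each other. Under these conditions the lifts exist and are cuspidal, by \cite{GJ} and \cite[Theorem M]{Ra}. The adjoint determines $\pi$ up to twist by \cite[Theorem 4.1.2]{Ra}. Finally, at every prime the exterior square of the parameter of $\pi\boxtimes\pi'$ is the parameter of $\Ad\pi\boxplus\Ad\pi'$. By strong multiplicity one for isobaric representations \cite{JS}, this determines $\{\Ad\pi,\Ad\pi'\}$.

Let $\mathfrak F_d(Q)$ be the set of cuspidal representations of $\GL_d$ over $\mathbb Q$ with trivial central character and analytic conductor at most $Q$. Its size is $Q^{O_d(1)}$ by \cite{BTZ}. With this bound, the unconditional large sieve of Thorner and Zaman takes the following form.

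\begin{theorem}[{\cite[Theorem 1.1]{TZ}}]\label{thm:sieve}
There is an absolute constant $c_0\geq1$ such that, for $d\in\{3,4\}$, $D,Q\geq2$, $\eta>0$ and all complex numbers $c_n$,
\[
\sum_{\pi\in\mathfrak F_d(Q)}\Bigl|\sum_{n\leq D}c_na_\pi(n)\Bigr|^2\ll_\eta(DQ)^\eta\,(D+Q^{c_0})\sum_{n\leq D}|c_n|^2 .
\]
\end{theorem}

\section{Palm measures and the Chen--Stein identity}\label{app:stein}

The following identity underlies the bounds in \cite{BB,CX}. We include a proof of the case that we use.

Let $Y_1,\ldots,Y_n$ be real random variables and let $S\subset\R$ be a Borel set. Let $\xi$ be the restriction of $\sum_k\delta_{Y_k}$ to $S$. Let $\nu_k$ be the law of $Y_k$ restricted to $S$, and let $\Pi_\nu$ be the Poisson process of intensity $\nu=\sum_k\nu_k$. The reduced Palm process $\xi^{k,z}$ has the law of the restriction of $\sum_{l\neq k}\delta_{Y_l}$ to $S$, given $Y_k=z$.

For a point process $\zeta$ and $t\in[0,1]$, form $\zeta_t$ by keeping each point independently with probability $t$, and then adding an independent Poisson process of intensity $(1-t)\nu$. Write $D_z\Phi(\zeta)=\Phi(\zeta+\delta_z)-\Phi(\zeta)$.

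\begin{lemma}
For every bounded measurable $\Phi$,
\begin{equation}\label{eq:stein}
\E\Phi(\xi)-\E\Phi(\Pi_\nu)=\int_0^1\sum_k\int_S\E\bigl[D_z\Phi(\xi^{k,z}_t)-D_z\Phi(\xi_t)\bigr]\,\nu_k(dz)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
In law, $\xi_1=\xi$ and $\xi_0=\Pi_\nu$. We differentiate $\E\Phi(\xi_t)$ in $t$.

The expectation is affine in the probability of keeping the label $k$. Its slope is the expected change in $\Phi$ when the point $Y_k$, if it lies in $S$, is added to the rest of the configuration. Conditioning on $Y_k$, this slope is $\int_S\E D_z\Phi(\xi_t^{k,z})\,\nu_k(dz)$.

Differentiating the series which defines the Poisson law, term by term, shows that the dependence on the intensity $(1-t)\nu$ contributes $-\int_S\E D_z\Phi(\xi_t)\,\nu(dz)$. Adding these derivatives and integrating over $t$ gives \eqref{eq:stein}.
\end{proof}

\begin{thebibliography}{BGGS92}

\bibitem[BB92]{BB} A. D. Barbour and T. C. Brown. Stein's method and point process approximation. \emph{Stochastic Process. Appl.} 43 (1992).

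\bibitem[BH26]{BH} D. Beliaev and A. Hegde. High local maxima of stationary smooth Gaussian fields. arXiv:2602.20434 (2026).

\bibitem[BT77]{BT} M. V. Berry and M. Tabor. Level clustering in the regular spectrum. \emph{Proc. Roy. Soc. London A} 356 (1977).

\bibitem[BGGS92]{BGGS} E. Bogomolny, B. Georgeot, M.-J. Giannoni and C. Schmit. Chaotic billiards generated by arithmetic groups. \emph{Phys. Rev. Lett.} 69 (1992).

\bibitem[BLS96]{BLS} E. Bogomolny, F. Leyvraz and C. Schmit. Distribution of eigenvalues for the modular group. \emph{Comm. Math. Phys.} 176 (1996).

\bibitem[BSS92]{BSS} J. Bolte, G. Steil and F. Steiner. Arithmetical chaos and violation of universality in energy level statistics. \emph{Phys. Rev. Lett.} 69 (1992).

\bibitem[BK06]{BK} A. Bovier and I. Kurkova. Local energy statistics in disordered systems: a proof of the local REM conjecture. \emph{Comm. Math. Phys.} 263 (2006).

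\bibitem[BTZ22]{BTZ} F. Brumley, J. Thorner and A. Zaman. Zeros of Rankin--Selberg $L$-functions at the edge of the critical strip. \emph{J. Eur. Math. Soc.} 24 (2022).

\bibitem[CX04]{CX} L. H. Y. Chen and A. Xia. Stein's method, Palm theory and Poisson process approximation. \emph{Ann. Probab.} 32 (2004).

\bibitem[DK00]{DK} W. Duke and E. Kowalski. A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations. \emph{Invent. Math.} 139 (2000).

\bibitem[EMM05]{EMM} A. Eskin, G. Margulis and S. Mozes. Quadratic forms of signature $(2,2)$ and eigenvalue spacings on rectangular $2$-tori. \emph{Ann. of Math.} 161 (2005).

\bibitem[GJS99]{GJS} A. Gamburd, D. Jakobson and P. Sarnak. Spectra of elements in the group ring of $\mathrm{SU}(2)$. \emph{J. Eur. Math. Soc.} 1 (1999).

\bibitem[GJ78]{GJ} S. Gelbart and H. Jacquet. A relation between automorphic representations of $\GL(2)$ and $\GL(3)$. \emph{Ann. Sci. \'Ecole Norm. Sup.} 11 (1978).

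\bibitem[HJ90]{HJ} L. Holst and S. Janson. Poisson approximation using the Stein--Chen method and coupling: number of exceedances of Gaussian random variables. \emph{Ann. Probab.} 18 (1990).

\bibitem[HSY92]{HSY} B. R. Hunt, T. Sauer and J. A. Yorke. Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. \emph{Bull. Amer. Math. Soc.} 27 (1992).

\bibitem[JS81]{JS} H. Jacquet and J. A. Shalika. On Euler products and the classification of automorphic forms II. \emph{Amer. J. Math.} 103 (1981).

\bibitem[Kim03]{Kim} H. H. Kim. Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$. With appendices by D. Ramakrishnan and by H. H. Kim and P. Sarnak. \emph{J. Amer. Math. Soc.} 16 (2003).

\bibitem[KMW26]{KMW} W. Kim, J. Marklof and M. Welsh. Values of ternary quadratic forms at integers and the Berry--Tabor conjecture for 3-tori. arXiv:2601.03209 (2026).

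\bibitem[LW11]{LW} Y.-K. Lau and Y. Wang. Quantitative version of the joint distribution of eigenvalues of the Hecke operators. \emph{J. Number Theory} 131 (2011).

\bibitem[LS94]{LS} W. Luo and P. Sarnak. Number variance for arithmetic hyperbolic surfaces. \emph{Comm. Math. Phys.} 161 (1994).

\bibitem[Maj92]{Ma} P. Major. Poisson law for the number of lattice points in a random strip with finite area. \emph{Probab. Theory Related Fields} 92 (1992).

\bibitem[Ram00]{Ra} D. Ramakrishnan. Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\SL(2)$. \emph{Ann. of Math.} 152 (2000).

\bibitem[Rud05]{Ru} Z. Rudnick. A central limit theorem for the spectrum of the modular domain. \emph{Ann. Henri Poincar\'e} 6 (2005).

\bibitem[Sar87]{Sa87} P. Sarnak. Statistical properties of eigenvalues of the Hecke operators. In \emph{Analytic Number Theory and Diophantine Problems}, Progr. Math. 70, 1987.

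\bibitem[Sar95]{Sa95} P. Sarnak. Arithmetic quantum chaos. In \emph{The Schur Lectures (1992)}, Israel Math. Conf. Proc. 8, 1995.

\bibitem[Sar97]{Sa97} P. Sarnak. Values at integers of binary quadratic forms. In \emph{Harmonic Analysis and Number Theory}, CMS Conf. Proc. 21, 1997.

\bibitem[Sin91]{Si} Ya. G. Sinai. Poisson distribution in a geometric problem. \emph{Adv. Soviet Math.} 3 (1991).

\bibitem[Sto68]{St} C. Stone. On a theorem by Dobrushin. \emph{Ann. Math. Statist.} 39 (1968).

\bibitem[TZ21]{TZ} J. Thorner and A. Zaman. An unconditional $\GL_n$ large sieve. \emph{Adv. Math.} 378 (2021).

\end{thebibliography}

\end{document}
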